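\documentclass[letterpaper]{scrartcl}
\usepackage{mathtools,amssymb,amsthm,hyperref}
\usepackage[margin=.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Scaling Limits of Random Walks among Degenerate Dynamical Conductances on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} We study the random walk on $\Z$ among time-dependent conductances that are ergodic and integrable, but may vanish for arbitrarily long times. We prove that a quenched invariance principle always holds, with a variance $\sigma^2\ge0$, and that a quenched local limit theorem holds whenever $\sigma>0$. We then show that $\sigma^2\ge 1/(6\,\E T)$, where $T$ is the time an edge needs to accumulate one unit of conductance. This lowers the moment of $T$ required by Biskup and Pan to the first, which is optimal, and removes their assumption that the conductances are bounded. As an application, we show that the walk on renewal dynamical percolation is diffusive if and only if the closed periods have a finite moment of order $3/2$.
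\end{abstract}

\tableofcontents

\section{Introduction}

In the dynamical random conductance model, each edge of $\Z^d$ carries a nonnegative weight that changes over time, and a walker crosses each adjacent edge at a rate equal to its current weight. The weights are assumed only to be stationary and ergodic under space-time shifts. Examples include walks on dynamical percolation and the Helffer--Sj\"ostrand walks of gradient interfaces. The basic question is whether a \emph{quenched invariance principle} holds: in almost every environment, does the walk scale to a nondegenerate Brownian motion?

Andres \cite{An} proved this for uniformly elliptic, mixing environments. Andres, Chiarini, Deuschel, and Slowik \cite{ACDS} treated ergodic environments in $d\ge2$ under moment conditions on the conductance $a$ and on $1/a$, and a local limit theorem followed in \cite{ACS}. On the line, Deuschel and Slowik \cite{DS} obtained an invariance principle under conditions of the same kind, which Biskup \cite{Bi} reduced to $\E a<\infty$ and $\E[1/a]<\infty$.

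These results do not allow an edge to close, even briefly. For environments in which edges do close, the natural replacement for $1/a$ is the time $T$ that an edge needs to accumulate one unit of conductance. Building on the time-averaged energy estimates of Mourrat and Otto \cite{MO}, Biskup and Rodriguez \cite{BR} proved the invariance principle in $d\ge2$ for bounded conductances when $T$ has more than $4d$ moments. Biskup and Pan \cite{BP} then treated $d=1$, for bounded conductances with $\E T^{3+\eps}<\infty$. In a static environment $T=1/a$, and the walk on $\Z$ is diffusive exactly when $\E T<\infty$. This leaves the problem of finding the true moment condition on the line.

We show that the static condition is the right one in general. In fact, Theorem~\ref{ip} gives a Brownian limit, possibly degenerate, with no lower bound on the conductances at all. Theorem~\ref{bounds} shows that the limit is nondegenerate when $\E T<\infty$. Together, these contain the invariance principles of both \cite{Bi} and \cite{BP}. Theorem~\ref{llt} upgrades every nondegenerate limit to a uniform local limit theorem.

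The proofs use a dual walk and an invariant density, both introduced for this model in \cite{Bi} and used again in \cite{BP}. Those papers apply the martingale central limit theorem to the original walk in corrected coordinates. We apply it to the dual walk, whose quadratic variation telescopes against a single convex function. Convexity lets us compare different environments, as in Hajek's comparison of diffusions \cite{Ha}, and this is what removes the lower bound. The optimal moment condition comes from the positivity of the invariant density. For the local limit theorem, we use the classical variation-diminishing property of birth-and-death chains \cite{Ka} in place of a Harnack inequality.

Section~\ref{review} sets up the model, and Section~\ref{results} states the three main theorems. They are proved in Sections~\ref{ipproof}--\ref{lltproof}. In Section~\ref{perc} we find the exact threshold for diffusivity on dynamical percolation.

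\section{Review of the dynamical conductance model}\label{review}

Let $(\Omega,\mathcal F,\PP)$ be a standard probability space with a jointly measurable, measure-preserving, ergodic action $(\tau_{t,x})$ of $\R\times\Z$. For a random variable $f$, write $f(t,x)=f\circ\tau_{t,x}$. We use the difference operators
\[
\nabla f(x)=f(x+1)-f(x),\qquad \nabla^-f(x)=f(x)-f(x-1),\qquad \Delta=\nabla^-\nabla,
\]
which also act on random variables through the spatial shift.

\begin{definition}[Environment]
An \emph{environment} is a random variable $a\ge0$ with $\E a<\infty$. The conductance of the edge $\{x,x+1\}$ at time $t$ is $a(t,x)$. We set
\[
T=\inf\Big\{t\ge0:\int_0^t a(s,0)\,ds\ge1\Big\}\in(0,\infty],\qquad
\bar a=\lim_{t\to\infty}\frac1t\int_0^ta(s,0)\,ds .
\]
\end{definition}

Almost surely, each function $a(\cdot,x)$ is locally integrable. By the ergodic theorem, $\bar a=\E[a\mid\mathcal I]$, where $\mathcal I$ is the $\sigma$-field of events invariant under time shifts.

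\begin{definition}[The walk and its dual]
Under $P_{s,x}$, the \emph{walk} $(X_t)_{t\ge s}$ starts at $x$ and has generator $L_tf=\nabla^-(a(t,\cdot)\nabla f)$. Under $Q_{t,y}$, the \emph{dual walk} $(Y_u)_{0\le u\le t}$ starts at $y$ and jumps to each of its two neighbors at rate $a(t-u,Y_u)$. Both laws are quenched, meaning that the environment is held fixed.
\end{definition}

\begin{lemma}\label{duality}
Almost surely, the following hold for all $s\ge0$ and $x\in\Z$. The walk does not explode under $P_{s,x}$, and $F(t,y)=P_{s,x}(X_t>y)$ solves $\partial_tF=a\Delta F$ for $t\ge s$. If the dual walk does not explode under $Q_{t,y}$, then
\begin{equation}\label{dual}
P_{s,x}(X_t>y)=Q_{t,y}(Y_{t-s}<x).
\end{equation}
\end{lemma}

\begin{proof}
Kill the walk at its explosion time. Its generator is symmetric, so exhausting $\Z$ by finite intervals gives $\sum_xP_{0,x}(X_r=0)\le1$. By stationarity, the number of jumps made by time $t$ under $P_{0,0}$ has annealed mean
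\[
\int_0^t\E\Big[\big(a(r,0)+a(r,-1)\big)\sum_xP_{0,x}(X_r=0)\Big]dr\le2t\,\E a .
\]
Thus there is almost surely no explosion under any $P_{0,x}$. The walk stays at $x$ until time $s$ with positive probability, so the same holds under every $P_{s,x}$.

Dynkin's formula for the indicator of $(y,\infty)$ now gives
\[
\partial_tF(t,y)=a(t,y)\big(P_{s,x}(X_t=y)-P_{s,x}(X_t=y+1)\big)=a(t,y)\Delta F(t,y).
\]
Hence $F(t-u,Y_u)$ is a bounded martingale for $u\le t-s$, which gives \eqref{dual}.
\end{proof}

Equation \eqref{dual} is an instance of Siegmund duality \cite{Si}. We will control the dual walk through the following object.

\begin{definition}[Invariant density]
An \emph{invariant density} for $a$ is a random variable $m\ge0$ with $\E m=1$ and $\E[am]<\infty$ such that, for each $t$, almost surely
\begin{equation}\label{inv}
m(t,0)-m(0,0)=\int_0^t\Delta(am)(s,0)\,ds .
\end{equation}
Its \emph{flux} is $D=\E[am]$.
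\end{definition}

One can picture a pile of sand in a steady state, where site $x$ holds mass $m(t,x)$ and sends mass to each neighbor at rate $(am)(t,x)$. We always use the version of $m(t,x)$ that is absolutely continuous in $t$, as provided by \eqref{inv}. It is nonnegative and solves $\partial_tm=\Delta(am)$.

An invariant density need not exist, but it does when the conductances are bounded below. The next lemma is essentially contained in \cite{Bi}; we give a short proof in the Appendix.

\begin{lemma}\label{elliptic}
Let $b$ be an environment with $b\ge\delta$ for a constant $\delta>0$. Then $b$ has an invariant density $m$ that is measurable with respect to $\{b(s,x):s\le0,\ x\in\Z\}$ and satisfies
\begin{equation}\label{energy}
\E[bm^2]\le\E[bm]\le\E b .
\end{equation}
\end{lemma}

\section{Main results}\label{results}

The first result requires nothing beyond ergodicity and integrability.

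\begin{theorem}\label{ip}
For every environment $a$ there is a constant $\sigma=\sigma(a)\in[0,\infty)$ such that, almost surely, the law of $(n^{-1/2}X_{nt})_{t\ge0}$ under $P_{0,0}$ converges in the Skorokhod topology to that of $(\sigma B_t)_{t\ge0}$, where $B$ is a standard Brownian motion. If $a\le a'$ are two environments, then $\sigma(a)\le\sigma(a')$.
\end{theorem}

The second result says when the limit is nondegenerate. We use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}\label{bounds}
For every environment,
\[
\max\Big\{\frac1{6\,\E T},\ \frac2{\E[1/a]}\Big\}\le\sigma^2\le\frac2{\E[1/\bar a]} .
\]
In particular, a nondegenerate quenched invariance principle holds whenever $\E a<\infty$ and $\E T<\infty$.
\end{theorem}

Neither moment condition can be weakened. For a static environment, the theorem gives the classical formula $\sigma^2=2/\E[1/a]=2/\E T$. So every law on $[1,\infty)$ with infinite mean is the law of $T$ in some bounded environment with $\sigma=0$.

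For the other condition, take any law on $[1,\infty)$ with infinite mean and put $a(t,x)=\xi_{\lfloor t+U\rfloor}$, where the $\xi_k$ are independent samples from this law and $U$ is an independent uniform variable on $[0,1]$. Then $T\le1$. But $X$ is a simple random walk run on a clock that grows faster than linearly, so $X_n/\sqrt n$ is not tight.

The third result describes the heat kernel at individual sites.

\begin{theorem}\label{llt}
Suppose $\sigma>0$, and let $g$ be the centered normal density of variance $\sigma^2$. Almost surely,
\[
\lim_{t\to\infty}\ \sup_{x\in\Z}\Big|\sqrt t\,P_{0,0}(X_t=x)-g(x/\sqrt t)\Big|=0 .
\]
\end{theorem}

\section{Proof of Theorem \ref{ip}}\label{ipproof}

Throughout, $n$ is a large real number, and $\mathcal B_{K,n}=[0,Kn]\times\{x\in\Z:|x|\le K\sqrt n\}$.

\begin{proof}[Step 1]\let\qed\relax
We first turn an invariant density into a convex function. Let $b$ be an environment with an invariant density $m$ of flux $D$. Define $\Phi(0,\cdot)$ by $\Phi(0,-1)=\Phi(0,0)=0$ and $\Delta\Phi(0,\cdot)=m(0,\cdot)$, and set
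\begin{equation}\label{Phi}
\Phi(t,x)=\Phi(0,x)+\int_0^t(bm)(s,x)\,ds .
\end{equation}
The integral is the mass sent from $x$ to each neighbor, the analogue of a sandpile odometer \cite{LP}. By \eqref{inv},
\[
\Delta\Phi=m\ge0,\qquad \partial_t\Phi=b\Delta\Phi .
\]
Put $e(t,x)=\Phi(t,x)-x^2/2-Dt$. We claim that almost surely, for every $K$,
\begin{equation}\label{small}
\sup_{\mathcal B_{K,n}}|e|=o(n),\qquad \sup_{\mathcal B_{K,n}}|\nabla e|=o(\sqrt n).
\end{equation}

Let $\mathcal J$ be the $\sigma$-field of events invariant under spatial shifts. The right side of \eqref{inv} has conditional mean zero given $\mathcal J$. Hence $\E[m\mid\mathcal J]$ is also invariant under time shifts, and so equals $1$. By Birkhoff's theorem, the averages of $m(0,\cdot)$ tend to $1$ in both directions. Summing twice gives $\Phi(0,x)=(1+o(1))x^2/2$ as $|x|\to\infty$.

Next, recall the Wiener--Tempelman ergodic theorem \cite[Chapter 6]{Kr}: the averages of an integrable variable over an increasing family of rectangles, with both sides tending to infinity, converge almost surely to its mean. We apply it to $bm$ on rectangles with a corner at the origin, and take sums and differences. For all rational $t\ge0$ and $z_1<z_2$, we obtain
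\[
n^{-3/2}\sum_{z_1\sqrt n\le x\le z_2\sqrt n}\Phi(nt,x)\longrightarrow\int_{z_1}^{z_2}\Big(\frac{z^2}2+Dt\Big)dz .
\]
The linearly interpolated function $n^{-1}\Phi(nt,z\sqrt n)$ is convex in $z$, so convergence of these local averages implies locally uniform convergence in $z$. The function is also nondecreasing in $t$, and its limit is continuous, so the convergence is locally uniform in $(t,z)$. This proves the first half of \eqref{small}.

For the second half, convexity places $\nabla\Phi(t,x)$ between the difference quotients of $\Phi(t,\cdot)$ over distance $\lceil\eps\sqrt n\rceil$ to the left and to the right of $x$. By the first half, both are within $\eps\sqrt n+o(\sqrt n)$ of $x$, uniformly on $\mathcal B_{K,n}$. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Step 2]\let\qed\relax
We use $e$ to compute the quadratic variation of the dual walk. Keep $b,m,D$ as above, and let $Y$ be the dual walk of an environment $a\le b$, started from $(t,y)\in\mathcal B_{K,n}$. Fix $R>K$, and let $\theta$ be the first time that $|Y|\ge R\sqrt n$. Up to time $\theta$, the process $Y$ is a martingale with predictable quadratic variation $2A_u$, where
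\[
A_u=\int_0^ua(t-r,Y_r)\,dr .
\]
Since $-\partial_te+a\Delta e=D-a-(b-a)m$, the process
\[
N_u=e(t-u,Y_u)-e(t,y)+A_u-Du+\int_0^u\big((b-a)m\big)(t-r,Y_r)\,dr
\]
is also a martingale up to time $\theta$. The last integral is nonnegative. Write $E_Q$ for expectation under $Q_{t,y}$. By \eqref{small},
\begin{equation}\label{compare}
E_Q(Y_{u\wedge\theta}-y)^2=2E_QA_{u\wedge\theta}\le2D\,E_Q[u\wedge\theta]+o(n).
\end{equation}
Here and below, errors are uniform in $(t,y)\in\mathcal B_{K,n}$ and $u\le t$, for fixed $K$ and $R$. In particular,
\begin{equation}\label{exit}
Q_{t,y}(\theta\le t)\le\frac{2Dt+o(n)}{(R-K)^2n}.
\end{equation}
We may always take $b=a+1$, by Lemma~\ref{elliptic}. Letting $n\to\infty$ with $(t,y)$ fixed then shows that the dual walk never explodes. Thus \eqref{dual} holds in every environment.

Now suppose that $b=a$, so that the last integral in $N$ vanishes. By \eqref{small}, the jumps of $N$ up to time $\theta$ have size $o(\sqrt n)$. Their expected number is $2E_QA_{t\wedge\theta}=O(n)$. Doob's inequality gives $E_Q\sup_{u\le t\wedge\theta}N_u^2=o(n^2)$, and therefore
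\begin{equation}\label{clock}
E_Q\sup_{u\le t\wedge\theta}|A_u-Du|=o(n).
\end{equation}

As a first consequence, suppose that $a\le b$ have invariant densities with fluxes $D_a$ and $D_b$. Start the dual walk of $a$ from $(n,0)$, and use \eqref{exit} to choose $R$ so that $E_Q[n\wedge\theta]\ge n/2$ for large $n$. Comparing \eqref{clock} for $a$ with \eqref{compare} for $b$ gives $D_a\le D_b$. So the flux does not depend on the choice of density, and it is monotone in the environment. We denote it by $D(a)$.
\end{proof}

\begin{proof}[Step 3]\let\qed\relax
For an arbitrary environment $a$, we can now define
\begin{equation}\label{sigma}
\sigma^2=2\lim_{k\to\infty}D(a+1/k).
\end{equation}
The sequence is nonincreasing, and its limit is monotone in $a$. We claim that
\begin{equation}\label{dichotomy}
\text{if }\sigma>0,\text{ then }a\text{ has an invariant density, and }2D(a)=\sigma^2.
\end{equation}

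Let $m_k$ be the density for $a+1/k$ given by Lemma~\ref{elliptic}, and let $j_k=(a+1/k)m_k$. For any event $S$, Cauchy--Schwarz and \eqref{energy} give
\[
\E[j_k\one_S]^2\le\E[(a+1)\one_S]\,(\E a+1).
\]
So the $j_k$ are uniformly integrable, even though the $m_k$ might not be.

Koml\'os's theorem \cite{Ko} states that an $L^1$-bounded sequence has a subsequence whose Ces\`aro means converge almost surely. Apply it to $(m_k)$ and call the limit $m$. By Fatou's lemma, $\E m\le1$. Along the same subsequence, the Ces\`aro means of $am_k$ converge almost surely to $am$. They are uniformly integrable, so they also converge in $L^1$. Since $\E|j_k-am_k|=1/k$, the Ces\`aro means of $j_k$ converge in $L^1$ to $am$ as well.

We may therefore pass to the limit in \eqref{inv}, almost surely on the left and in $L^1$ on the right. Thus $m$ solves \eqref{inv} for $a$, and $\E[am]=\sigma^2/2>0$. It follows that $m/\E m$ is an invariant density with flux at least $\sigma^2/2$. Monotonicity of the flux gives the opposite inequality, proving \eqref{dichotomy}.
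\end{proof}

\begin{proof}[Step 4]
Consider any sequences $(t_n,y_n)\in\mathcal B_{K,n}$ and $u_n\le t_n$ with $u_n/n\to u$. We claim that, under $Q_{t_n,y_n}$,
\begin{equation}\label{dualclt}
n^{-1/2}(Y_{u_n}-y_n)\Longrightarrow\mathcal N(0,\sigma^2u).
\end{equation}
If $\sigma=0$, this follows from \eqref{compare} with $b=a+1/k$ and $k$ arbitrarily large.

If $\sigma>0$, then \eqref{dichotomy} allows us to use \eqref{clock}. Letting $R\to\infty$ in \eqref{exit} removes the stopping. Thus the rescaled dual walk is a local martingale with jumps of size $n^{-1/2}$, and its predictable quadratic variation converges in probability to $\sigma^2$ times the elapsed time. The martingale central limit theorem \cite[Theorem 7.1.4]{EK} gives \eqref{dualclt}.

Now let $(s_n,x_n)\in\mathcal B_{K,n}$ and $(t_n-s_n)/n\to u$, with $t_n\ge s_n$. Apply \eqref{dual} and \eqref{dualclt}, in a larger box, with $y_n=x_n+\lfloor z\sqrt n\rfloor$ for each $z\neq0$. We find that, under $P_{s_n,x_n}$,
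\begin{equation}\label{walkclt}
n^{-1/2}(X_{t_n}-x_n)\Longrightarrow\mathcal N(0,\sigma^2u).
\end{equation}
This holds for all such sequences on a single event of probability one, so it is uniform over starting points in $\mathcal B_{K,n}$. The Markov property then gives convergence of finite-dimensional distributions.

For tightness, fix $h,\eps>0$, and let $\alpha$ be the probability that $|\mathcal N(0,\sigma^2h)|\ge\eps$. Apply the strong Markov property when the walk first moves a distance $2\eps\sqrt n$. By \eqref{walkclt},
\[
\limsup_{n\to\infty}\sup_{(s,x)\in\mathcal B_{K,n}}P_{s,x}\Big(\sup_{s\le t\le s+hn}|X_t-x|\ge2\eps\sqrt n\Big)\le\frac{\alpha}{1-\alpha}.
\]
Taking $\eps$ large shows that, on a given time horizon, the walk stays in a box $\mathcal B_{K,n}$ with high probability. For fixed $\eps$ we have $\alpha=o(h)$ as $h\to0$, so a union bound over time intervals of length $hn$ controls the modulus of continuity.
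\end{proof}

\section{Proof of Theorem \ref{bounds}}\label{boundsproof}

Let $b=a+1/k$, let $m$ be the density from Lemma~\ref{elliptic}, and let $D=\E[bm]>0$. Write $T_b\le T$ for the accumulation time of $b$. By \eqref{sigma}, it suffices to bound $2D$ and let $k\to\infty$. We suppress the spatial coordinate when it is zero.

\begin{proof}[Step 1]\let\qed\relax
We start with the bound in terms of $T$. Mass arriving from the neighbors can only increase $m$, so $\partial_tm\ge-2bm$. Writing $H(s,t)=\int_s^tb(r)\,dr$, we get
\begin{equation}\label{decay}
m(t)\ge m(0)\,e^{-2H(0,t)}\qquad(t\ge0).
\end{equation}
Multiply by $b(t)$ and integrate over $[0,T_b]$. With $\kappa=(1-e^{-2})/2$, this gives
\[
\kappa\,m(0)\le\int_0^\infty\one\{H(0,t)\le1\}\,b(t)m(t)\,dt .
\]
Now take expectations, and shift time by $-t$ inside the integral. If $T^-$ is the backward accumulation time, defined by $H(-T^-,0)=1$, then
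\begin{equation}\label{cs}
\kappa\le\E[b\,m\,T^-]\le\E[bm^2]^{1/2}\,\E[b\,(T^-)^2]^{1/2}.
\end{equation}
Because of the weight $b$, the last factor costs only one moment of $T_b$. Indeed, shifting time back again,
\[
\E[b\,(T^-)^2]=2\int_0^\infty t\,\E\big[b(0)\one\{H(-t,0)\le1\}\big]dt
=2\,\E\int_0^{T_b}t\,b(t)\,dt\le2\,\E T_b ,
\]
where the inequality uses $\int_0^{T_b}b(t)\,dt=1$. Combining this with \eqref{cs} and \eqref{energy} gives $\kappa^2\le2D\,\E T$. Finally, $\kappa^2>0.18>1/6$.
\end{proof}

\begin{proof}[Step 2]
The other two bounds also follow from Cauchy--Schwarz. First,
\[
1=(\E m)^2\le\E[bm^2]\,\E[1/b]\le D\,\E[1/a].
\]
Second, let $J=\E[bm\mid\mathcal I]$. Conditioning \eqref{inv} on $\mathcal I$ gives $\Delta J=0$. Nonnegative harmonic functions on $\Z$ are constant, so $J$ is invariant under all shifts, and hence $J=D$. The conditional Cauchy--Schwarz inequality now gives $D^2\le(\bar a+1/k)\,\E[bm^2\mid\mathcal I]$. Therefore
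\[
D^2\,\E\Big[\frac1{\bar a+1/k}\Big]\le\E[bm^2]\le D .
\]
Divide by $D$ and let $k\to\infty$, using monotone convergence.
\end{proof}

\section{Proof of Theorem \ref{llt}}\label{lltproof}

By \eqref{dichotomy}, the environment $a$ has an invariant density. Let $\Phi$ be the corresponding function \eqref{Phi}, and put $\psi=\nabla^-\Phi$ and $p(t,x)=P_{0,0}(X_t=x)$. If $G$ solves $\partial_tG=a\Delta G$, then $w=\nabla^-G$ solves $\partial_tw=L_tw$. So $\psi$ solves the latter equation, and by Lemma~\ref{duality}, so does $p$. Moreover, $\psi(t,\cdot)$ is nondecreasing, and \eqref{small} gives
\begin{equation}\label{psi}
\sup_{(t,x)\in\mathcal B_{K,n}}|\psi(t,x)-x|=o(\sqrt n).
\end{equation}

\begin{proof}[Step 1]\let\qed\relax
Fix $\alpha\in\R$ and $\beta\ne0$, and let $w=p-\alpha-\beta\psi$. We claim that $w(t,\cdot)$ has at most three sign changes for every $t\ge0$, where zeros are ignored.

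At time zero, $w$ differs from a monotone function at a single site, so the claim holds. Now fix $t>0$. By \eqref{psi} with $n=M^2$, we have $\psi(s,\pm M)\to\pm\infty$ as $M\to\infty$, uniformly in $s\le t$. Since $0\le p\le1$, each of $w(s,M)$ and $w(s,-M)$ has a constant nonzero sign on $[0,t]$ for all large $M$.

On the sites $|x|<M$, the function $w$ solves a finite linear system with integrable coefficients and continuous boundary data. It is therefore the limit of the following Euler scheme. Partition $[0,t]$ into short intervals $I$ on which $\gamma_x=\int_Ia(s,x)\,ds\le1/2$ for every edge in $[-M,M]$. On each $I$, visit these edges in turn, and replace the values $(v,v')$ at the ends of $\{x,x+1\}$ by
\[
\big((1-\gamma_x)v+\gamma_xv',\ \gamma_xv+(1-\gamma_x)v'\big),
\]
leaving the values at $\pm M$ untouched. At the end of $I$, update these two boundary values.

Each replacement puts the new values between the old ones, in the same order, so it cannot add sign changes. The boundary updates preserve signs. Passing to a limit cannot add sign changes either. Since $M$ is arbitrarily large, the claim follows.

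In particular, $p(t,\cdot)$ is unimodal. Otherwise, there would be $x<y<z$ and $\alpha>0$ with $p(t,y)<\alpha<\min\{p(t,x),p(t,z)\}$. Since $p(t,\cdot)$ vanishes at infinity, $p-\alpha$ would have four sign changes. So would $p-\alpha-\beta\psi$ for small $\beta\neq0$.
\end{proof}

\begin{proof}[Step 2]
The probability densities $f_t(z)=\sqrt t\,p(t,\lfloor z\sqrt t\rfloor)$ are unimodal. By Theorem~\ref{ip}, their integrals over intervals converge to those of $g$.

Fix $\delta>0$. For large $t$, the integral of $f_t$ over $[0,\delta/4]$ exceeds its integral over $[\delta/4,\delta/2]$, so $f_t$ is nonincreasing on $[\delta/2,\infty)$. For $z\ge\delta$, the value $f_t(z)$ thus lies between the averages of $f_t$ over short intervals to the right and to the left of $z$. It follows that $f_t(z)\to g(z)$, and monotonicity makes this uniform on $[\delta,\infty)$. The same holds on $(-\infty,-\delta]$.

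On $[-\delta,\delta]$, unimodality gives $f_t\ge\min\{f_t(-\delta),f_t(\delta)\}$. It remains to exclude a narrow spike at the origin. Suppose, then, that $f_t(z_t)\ge g(0)+2\eps$ along a sequence $t\to\infty$, with $z_t\to0$.

The function $g$ is strictly concave on $(-\sigma,\sigma)$. Choose $r\in(0,\sigma/5)$ so small that the line $\lambda$ through the graph of $g$ at $2r$ and $4r$ satisfies $\lambda(0)<g(0)+\eps$. This line has nonzero slope. For large $t$ in the sequence, $f_t-\lambda$ has signs
\[
-,\ +,\ -,\ +,\ -\qquad\text{at the points}\qquad -r,\ z_t,\ r,\ 3r,\ 5r,
\]
and these five values are bounded away from zero. By \eqref{psi}, the function
\[
x\longmapsto p(t,x)-t^{-1/2}\lambda\big(\psi(t,x)/\sqrt t\big)
\]
has the same signs at the corresponding sites. This gives four sign changes, contradicting Step~1.
\end{proof}

\section{Dynamical percolation}\label{perc}

The condition $\E T<\infty$ is optimal among conditions on the law of $T$ alone. With more independence, one can do better. We illustrate this on the basic example of an environment whose edges close.

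Let $(\ell,u)$ be a pair of strictly positive random variables with finite means, not necessarily independent. Each edge runs through independent cycles with this law: it is closed, with $a=0$, for a time $\ell$, and then open, with $a=1$, for a time $u$. We take the stationary version of this process, independently on different edges. Theorem~\ref{ip} applies to this environment. The hypothesis of \cite{BP} requires $\ell$ to have more than four moments here, but the true threshold is much lower.

\begin{theorem}\label{threshold}
In this model, $\sigma>0$ if and only if $\E[\ell^{3/2}]<\infty$.
\end{theorem}

Necessity comes from the familiar obstruction of a single edge that stays closed for too long; compare the discussion of this model in \cite{BP}. The main point is that this is the only obstruction.

\begin{proof}[Proof, Step 1]\let\qed\relax
Suppose $\E[\ell^{3/2}]=\infty$. An edge is closed throughout $[0,n]$ with probability $\E(\ell-n)_+/\E(\ell+u)$, and
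\[
\sum_{k\ge1}2^{k-1}\,\E(\ell-4^k)_+=\infty .
\]
By independence and the Borel--Cantelli lemma, there are almost surely infinitely many $k$ for which some edge $\{x,x+1\}$ with $2^{k-1}<x\le2^k$ is closed throughout $[0,4^k]$.

If $\sigma>0$, let $\Phi$ be the function associated with $a$ by \eqref{dichotomy} and \eqref{Phi}. At such an edge, $\Phi(4^k,x)=\Phi(0,x)$. But \eqref{small} says that the difference is $(\sigma^2/2+o(1))4^k$. Hence $\sigma=0$.
\end{proof}

\begin{proof}[Step 2]
Suppose $\E[\ell^{3/2}]<\infty$. Let $b=a+1/k\le2$, and let $m$ be the density from Lemma~\ref{elliptic}, with flux $D$. We will bound $D$ from below. All constants are independent of $k$.

First we limit the mass that a closed edge can collect. For $L\ge1$, set
\[
\varphi_L(x)=(1+x^2/L^2)^{-1},\qquad M_L(t)=\sum_x\varphi_L(x)\,m(t,x).
\]
Then $\E M_L(0)\le CL$ and $|\Delta\varphi_L|\le CL^{-2}\varphi_L$. Summation by parts gives $M_L'\le CL^{-2}M_L$, so
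\begin{equation}\label{capture}
m(t,0)\le M_L(t)\le C\,M_L(0)\qquad(0\le t\le L^2).
\end{equation}

For $K\ge1$, call a cycle \emph{bad} if $\ell>K$ or $u<1/K$. Let $S$ be the event that, at time zero, the edge $\{0,1\}$ is in the closed part of a bad cycle. Let $0<t_1<t_2<\cdots$ be the starting times of its subsequent cycles, and let $(\ell_i,u_i)$ be their durations. By stationarity and \eqref{capture},
\begin{align*}
\E[m\one_S]&=\E\sum_{i:\,t_i\le1}\one\{\text{cycle $i$ is bad}\}\int_{t_i}^{t_i+\ell_i}m(t,0)\,dt\\
&\le C\,\E\sum_{i:\,t_i\le1}\one\{\text{cycle $i$ is bad}\}\,\ell_i\,M_{\sqrt{1+\ell_i}}(0).
\end{align*}
The variables $M_L(0)$ depend only on the environment up to time zero. The pair $(\ell_i,u_i)$ is independent of this past and $t_i$ taken together. Also, the conditional mean of $\#\{i:t_i\le1\}$ given the past is bounded by a constant, since the renewal function is finite. Therefore
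\[
\E[m\one_S]\le C\,\E\big[\ell\sqrt{1+\ell}\ \one\{\ell>K\text{ or }u<1/K\}\big].
\]
By dominated convergence, we can fix $K$ so that this is at most $1/2$.

If the edge is open at time zero, then $m\le bm$. If it is in the closed part of a cycle that is not bad, then it is open for a time at least $1/K$ during $[0,K+1]$. In that case, \eqref{decay} and $b\le2$ give
\[
m(0,0)\le Ke^{4(K+1)}\int_0^{K+1}(bm)(t,0)\,dt .
\]
Taking expectations over the three cases yields $1=\E m\le\frac12+C_KD$. Thus $D\ge1/(2C_K)$ for every $k$, and \eqref{sigma} gives $\sigma>0$.
\end{proof}

\section{Directions for further research}

The optimal moment of $T$ in dimensions $d\ge2$ is not addressed here. The estimate \eqref{decay} uses the fact that the gradient of a monotone solution stays nonnegative, which is special to the line. Even on a ladder, we do not know whether $\E T<\infty$ suffices for bounded conductances. We also do not know whether the monotonicity in Theorem~\ref{ip} survives there.

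On the line, it would be interesting to describe the walk when $\sigma=0$. In the model of Section~\ref{perc}, suppose that $\PP(\ell>t)$ is of order $t^{-\gamma}$ with $1<\gamma<3/2$. Edges that stay closed throughout $[0,t]$ are then spaced about $t^{\gamma-1}$ apart. This suggests a scaling limit on that spatial scale, in which the walker equilibrates between consecutive closed edges.

\appendix
\section{Appendix: invariant densities in elliptic environments}

\begin{proof}[Proof of Lemma \ref{elliptic}]
Let $\partial$ be the skew-adjoint generator of time shifts on $L^2(\PP)$. For an integer $k\ge\delta$, put $b_k=b\wedge k$ and $\eps=1/k$. The operator $-\nabla^-b_k\nabla$ is bounded, self-adjoint, and nonnegative. Hence there is a unique $\chi$ in the domain of $\partial$ with
\[
(\eps+\partial)\chi=\nabla^-\big(b_k(1+\nabla\chi)\big).
\]
Set $m_k=1+\nabla\chi$, so that $\E m_k=1$. Pairing the equation with $\chi$ gives $\E[b_km_k(m_k-1)]=-\eps\,\E\chi^2\le0$. Together with Cauchy--Schwarz, this yields
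\begin{equation}\label{approx}
\delta\,\E m_k^2\le\E[b_km_k^2]\le\E[b_km_k]\le\E b .
\end{equation}
Applying $\nabla$ to the equation gives
\begin{equation}\label{massive}
\partial m_k=\Delta(b_km_k)-\eps(m_k-1).
\end{equation}

To see that $m_k\ge0$, rewrite this as $m_k=\mathcal R(\eps+\mathcal Sm_k)$, where
\[
\mathcal Rf=\int_0^\infty e^{-(\eps+2k)s}f(-s,0)\,ds,\qquad \mathcal Sf=2kf+\Delta(b_kf).
\]
Both operators preserve positivity. Their norms on $L^1(\PP)$ are $(\eps+2k)^{-1}$ and $2k$, so $m_k$ is the sum of a convergent Neumann series with nonnegative terms. Each term is measurable with respect to the environment up to time zero, and hence so is $m_k$.

By \eqref{approx}, a subsequence of $(m_k)$ converges weakly in $L^2$ to some $m\ge0$ with $\E m=1$ and the same measurability. The sequence $\sqrt{b_k}\,m_k$ is also bounded in $L^2$. Testing on events where $b$ is bounded identifies its weak limit as $\sqrt b\,m$. Since $\sqrt{b_k}\to\sqrt b$ in $L^2$, it follows that $b_km_k\to bm$ weakly in $L^1$.

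Integrating \eqref{massive} in time and passing to the limit gives \eqref{inv} for $b$. Finally, \eqref{energy} follows from \eqref{approx} and the weak lower semicontinuity of the $L^2$ norm.
\end{proof}

\end{document}
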